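# Near-Minimal Average Delay at a Given Load via Nested Utility-Maximization for $J$-User MIMO Markov Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design an online rate scheduling policy that nearly minimizes the long-run average delay, at a given load, of $J$ queues sharing a convex capacity region that switches with a Markov chain. The policy solves a nested sequence of utility-maximization problems whose utilities are simulated savings in holding cost. Let $n$ bound the number of users, the mixing time of the chain and the ratio of peak to mean rates. For every such system and all loads outside a set of measure $\xi$, the delay is within a factor $1+\gamma$ of the minimum over all nonanticipative policies. For fixed $\gamma$ and $\xi$ the work per slot is $\exp(O(\log^5 n))$, whatever the number of channel states. No symmetry, resource pooling or heavy traffic condition is imposed. We also show that neither the quasi-polynomial work nor the exceptional loads can be avoided. With simulation access, $n^{\Omega(\log n/\log\log n)}$ work is necessary throughout an interval of loads. At any single prescribed rational load, approximating the minimal delay within a factor $n^{1-c}$ is PSPACE-hard, already for a single-antenna ON/OFF downlink. The policy applies to the $J$-user multi-input multi-output (MIMO) multiple access channel (MAC) and broadcast channel (BC).

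## 1 Introduction

In a cellular system with cooperating base stations, the uplink is a MIMO MAC and the downlink is a MIMO BC. At any moment the $J$ users can be served at any rate vector in a convex capacity region, and fading makes this region vary at random. Data wait in buffers until they are sent. A scheduler must weigh the rates available now against the backlogs and against the rates likely to be available later.

Dai [4] modeled such systems as processor-sharing queues in a Markov environment. He pointed out that no reasonable online policy was known to minimize the average delay at a given load, and he proved that a utility-maximizing policy is optimal in a heavy traffic limit. In this paper we address the question at a given load. The obstacle is dimension. The natural dynamic program has $J$ queue coordinates, and with independently fading users the number of channel states is also exponential in $J$.

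We show that this exponential cost is unnecessary. Our policy is a stack of utility-maximizing schedulers. Each one takes over a small share of every slot from the schedulers below it, and gives that share to the users for whom simulation predicts the largest saving. Polylogarithmically many levels bring the delay within a factor $1+\gamma$ of the optimum at all but a small set of loads. The resulting work is quasi-polynomial and the memory is polynomial.

Two lower bounds complete the picture. The first is unconditional and shows that the work cannot be made polynomial. The second shows that the exceptional loads cannot be removed unless PSPACE has randomized quasi-polynomial algorithms. We work in slotted time and measure the delay of bits, which corresponds to the workload criterion of [4]. The constants are large, and we do not claim that the policy is practical as it stands.

**Literature Review**

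Exactly delay-optimal policies are known under symmetry, notably for ON/OFF channels [22] and for the fading MAC [26]. For asymmetric systems, optimality has mainly been proved in heavy traffic with a pooled resource. This holds for MaxWeight [20], for utility maximization [4, 25] and, recently, for response time with known job sizes [24]. At a fixed load there are order bounds for particular channels [13], and frame-based methods that solve a dynamic program for a small number of delay-sensitive users [14]. The survey [3] discusses the dimensionality of the general problem.

Sampling methods for general multistage problems have a cost exponential in the horizon [12, 21]. The closest algorithms to ours are those of Cetin, Chen and Goldberg [1] and Zhang and Jaillet [27], which follow work on optimal stopping [2]. They evaluate a gradient method recursively along simulated paths, and obtain additive error $\epsilon T$ over $T$ stages with work $\exp(\mathrm{poly}(1/\epsilon))$ per stage. We use the same idea of recursive evaluation. The present study differs from theirs in three respects.

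First, a multiplicative guarantee on delay needs an inverse polynomial $\epsilon$, for which those bounds are exponential. We prove geometric convergence in the number of levels, against any policy that leaves a small margin of capacity unused.

Second, our criterion is the long-run average with infinite buffers and no rejection of traffic. This requires control of the backlog passed from one planning frame to the next.

Third, the capacity regions are arbitrary convex sets. They need no sparsity, smoothness or bound on the number of facets.

Several ingredients have precedents. One level of our policy is a locally greedy pass in the sense of [6], and repeated greedy passes were used for matching in streams by Kapralov [11]. Averaging an objective along rays is akin to the auxiliary potentials of Filmus and Ward [5]. Comparison with a slightly slower optimum is the resource augmentation of [10]. Hardness results are known for closed queueing networks and restless bandits [16], and for integral online matching [15]. Our control problem is convex and fully observed, and our lower bounds rest instead on secret sharing [17] and on the interactive proof for PSPACE [18, 19].

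Section 2 gives the model and the policy, and Section 3 states the main theorems. Section 4 treats MIMO channels. Sections 5 and 6 contain the proofs.

## 2 Scheduling Processor-Sharing Queues in a Markov Environment

### 2.1 Primitive Data

Time is divided into slots $t=1,2,\dots$. The environment $\{\alpha(t),t\ge0\}$ is a stationary irreducible Markov chain on a finite set $\mathcal K$, with transition matrix $P$ and stationary law $\pi$. Each state $i$ carries an arrival vector $a(i)\in[0,1]^J$ and a capacity region $\mathcal R(i)\subset[0,1]^J$. Any randomness in the arrivals is included in the state. The region is nonempty, compact and convex, and $0\le c'\le c\in\mathcal R(i)$ implies $c'\in\mathcal R(i)$.

Put $\lambda=\sum_i\pi_ia(i)$ and $\bar{\mathcal R}=\sum_i\pi_i\mathcal R(i)$. We normalize the traffic so that
$$\lambda\in\bar{\mathcal R},\qquad s\lambda\notin\bar{\mathcal R}\quad\text{for } s>1. \tag{2.1}$$
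At *load* $\rho\in(0,1)$, the arrivals in slot $t$ are $\rho a(\alpha(t))$. The system has *size* $n$, an integer at least 2, if
$$J\le n,\qquad \min_j\lambda_j\ge\frac1n,\qquad \max_{i,i'}d_{TV}\big(P^n(i,\cdot),P^n(i',\cdot)\big)\le\frac12. \tag{2.2}$$
The number of states is not restricted.

We count each of the following as one *operation*:

- simulating a transition from a given state;
- reading $a(i)$;
- maximizing a weighted sum rate $\sum_jw_jc_j$ over $\mathcal R(i)$, for given $w\ge0$;
- an arithmetic step, a comparison, or drawing a uniform random number.

### 2.2 Queueing Dynamics and Performance Measures

A policy $G$ chooses $c(t)\in\mathcal R(\alpha(t))$ as a function of $\alpha(0),\dots,\alpha(t)$ and of independent randomization. The backlog satisfies $Q(0)=0$ and
$$Q(t)=\big(Q(t-1)+\rho a(\alpha(t))-c(t)\big)^+. \tag{2.3}$$
Write $\|q\|=\sum_j|q_j|$, and define
$$D_t(G,\rho)=1+\frac{1}{t\rho\|\lambda\|}\sum_{s=1}^tE\|Q(s)\|,\qquad D(G,\rho)=\limsup_{t\to\infty}D_t(G,\rho). \tag{2.4}$$
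By Little's law, $D(G,\rho)$ is the average delay of a bit, including the slot in which it is sent. The minimal delay is
$$D^*(\rho)=\inf_GD(G,\rho).$$
Multiplying arrivals and rates by a common factor less than one leaves the delay unchanged. Hence $D^*$ is nondecreasing. Weighted delays are covered by changing the unit in which each user's data are measured.

### 2.3 A Nested Utility-Maximization Algorithm

The policy has integer parameters $T,k,m,N$ and real parameters $\kappa>0$ and $\theta\in(0,1)$. It works in frames of $T$ slots. Number the slots of the current frame $1,\dots,T$, and let $q$ be the backlog at its start.

A *plan* is an array $x=(x_j(t))\in R_+^{JT}$. Let $Q^x$ solve (2.3) with rates $x$ and $Q^x(0)=q$. The frame cost is
$$F(x)=\sum_{j=1}^JF_j(x),\qquad F_j(x)=\sum_{t=1}^TQ_j^x(t)+\kappa\,Q_j^x(T)^2. \tag{2.5}$$
It depends on the path of the environment during the frame. Set
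$$B_j=T\big(T+2\kappa(q_j+T)\big),\qquad B=\sum_jB_j. \tag{2.6}$$

There are $k$ levels. In slot $t$, level $l$ selects a vector $y^l(t)\in\mathcal R(\alpha(t))$ and forms
$$c^l(t)=(1-\theta)c^{l-1}(t)+\theta y^l(t),\qquad c^0(t)=0. \tag{2.7}$$
The queues are served at rate $c^k(t)$, which is feasible by convexity. Level $l$ acts after levels $1,\dots,l-1$ have acted in slot $t$, as follows.

1. It simulates $N$ independent continuations, up to slot $T$, of the environment together with levels $1,\dots,l-1$. For each continuation it draws $V$, the maximum of $m$ independent uniform variables on $[0,1]$. All of this randomness is fresh.
2. For each continuation it forms the plan $x$ with $x(s)=c^l(s)$ for $s<t$ and $x(s)=(1-\theta)c^{l-1}(s)$ for $s\ge t$. The utility $U_j(v)$ of rate $v\ge0$ for user $j$ is the average, over the continuations, of
$$F_j(Vx)-F_j(Vx+V\theta v\,e_{jt}). \tag{2.8}$$
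Here $e_{jt}$ is the unit plan for user $j$ and slot $t$.
3. It chooses $y^l(t)$ to solve, within additive error $BN^{-1/3}$,
$$\max_{y\in\mathcal R(\alpha(t))}\ \sum_{j=1}^JU_j(y_j). \tag{2.9}$$

No level uses the output of a higher level, so the recursion is well defined. The utilities are nondecreasing and concave by Lemma 5.1 below.

## 3 Main Theorems: Near-Optimality at a Given Load

Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 3.1.** *Consider any system of size $n$, and let $\gamma\in(0,1]$.*

**Part A:** *Let $0<\rho<\rho+\delta<1$ and $M=n/(\rho\delta\gamma)$. There is a choice of parameters, depending only on $n,\rho,\delta,\gamma$ and with $n\le T\le M^C$, for which the policy $G$ of Section 2.3 satisfies*
$$D(G,\rho)\le(1+\gamma)D^*(\rho+\delta). \tag{3.1}$$
*It uses at most $\exp(C\delta^{-2}\log^3M)$ operations per frame, and stores at most $M^C$ numbers and states.*

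**Part B:** *Let $\xi\in(0,1)$. There is a set $\mathcal E\subset(0,1)$ of Lebesgue measure at most $\xi$ such that, for all $\rho\notin\mathcal E$,*
$$D(G,\rho)\le(1+\gamma)D^*(\rho). \tag{3.2}$$
*Here the parameters depend only on $n,\rho,\gamma,\xi$, and $n\le T\le(n/(\gamma\xi))^C$. The number of operations per frame is at most*
$$\exp\Big(\frac{C}{\gamma^2\xi^2}\log^5\frac{n}{\gamma\xi}\Big). \tag{3.3}$$
*In both parts, the same bound holds for $D_t(G,\rho)$ at every positive multiple $t$ of $T$.*

For the converse, we let an algorithm know the chain and the arrivals in advance. It learns the whole region $\mathcal R(i)$ whenever it *inspects* state $i$. This is at least as strong as the access in Section 2.1.

**Theorem 3.2.** *Let $L\ge1$, let $p\ge(100L)^{8L}$ be a power of two, and put $n=p^4$. There is a finite family of systems of size $n$, differing only in their capacity regions, with the following property.*

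*Let $\rho\in(1/2,3/4]$, let $\rho^+$ be the least multiple of $1/(32L)$ with $\rho^+\ge\rho$, and let $t\ge n$. Suppose a randomized scheduling algorithm $G$ inspects fewer than $(p/(9L))^L$ states during the first $t$ slots. Then*
$$D_t(G,\rho)>2D^*(\rho^+)\ge2D^*(\rho)$$
*on all but a fraction at most $8/p$ of the family.*

**Remark 3.1.** We have $(p/(9L))^L\ge n^{L/8}$. For the smallest admissible $p$, this is $n^{\Omega(\log n/\log\log n)}$. Integrating over $\rho$ shows that an algorithm with fewer inspections fails, on some member of the family, for a set of loads of measure greater than $1/5$. Hence, for fixed $\gamma$ and $\xi\le1/5$, the work needed for the guarantee of Part B lies between
$$\exp\Big(\Omega\Big(\frac{\log^2n}{\log\log n}\Big)\Big)\qquad\text{and}\qquad\exp\big(O(\log^5n)\big).$$
Fixing $L$ and taking $\rho=\rho^+-\delta$ with $\delta<1/(32L)$ shows that Part A needs $n^{\Omega(1/\delta)}$ work. These lower bounds concern the guarantee at polynomial times $t$. Some such restriction is needed, since an algorithm with unlimited warm-up can inspect every state.

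## 4 Applications to MIMO Uplink and Downlink Channels

### 4.1 The MIMO MAC and BC

Let $H_j(i)$ be the downlink channel matrix of user $j$ in state $i$, and let the noise be white. The MAC capacity region is the union, over covariance matrices $\Gamma_j\succeq0$ with $\mathrm{Tr}\,\Gamma_j\le P_j$, of the sets
$$\Big\{c\ge0:\ \sum_{j\in S}c_j\le\log\det\Big(I+\sum_{j\in S}H_j^\dagger(i)\Gamma_jH_j(i)\Big)\ \text{ for all }S\Big\}.$$
The BC region is the same union under a single constraint on $\sum_j\mathrm{Tr}\,\Gamma_j$ [7, 23]. After a choice of units, both regions satisfy the assumptions of Section 2.1.

For weights ordered as $w_1\ge\dots\ge w_J\ge w_{J+1}=0$, the weighted sum rate is maximized by solving the concave program
$$\max_{\Gamma}\ \sum_{j=1}^J(w_j-w_{j+1})\log\det\Big(I+\sum_{l\le j}H_l^\dagger(i)\Gamma_lH_l(i)\Big)$$
under the relevant power constraints [7]. Thus Theorem 3.1 applies to both channels, with any numbers of antennas.

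**Example 4.1.** Suppose the users' channel and traffic states are independent chains, each satisfying the last condition of (2.2) with $\tau$ steps in place of $n$. Their product satisfies it with $\tau\lceil\log_22J\rceil$ steps. If $\tau$ and $1/\min_j\lambda_j$ are polynomial in $J$, then (3.2) is achieved with $\exp(O(\log^5J))$ operations per slot, for fixed $\gamma$ and $\xi$. The environment itself may have exponentially many states.

### 4.2 The Single-Antenna ON/OFF Downlink

With one antenna at each end and channel gains in $\{0,1\}$, the BC region is a simplex. The users that are ON share a fixed total rate, and the others receive nothing. Exceptional loads already occur in this case.

**Theorem 4.1.** *Fix a rational $\rho\in(0,1)$ and a constant $c\in(0,1/2)$. Consider ON/OFF downlinks of size $n$ whose environment has at most $n$ states and is given explicitly, with $n$ in unary. It is PSPACE-hard to distinguish between the following two cases:*

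1. *$D^*(\rho)\le n^c$;*
2. *$D_t(G,\rho)\ge n^{1-c}$ for every policy $G$ and all $t\ge n$.*

**Remark 4.1.** An algorithm with the guarantee of Part B at *every* load would distinguish the two cases, since $D_T(G,\rho)$ can be estimated from polynomially many runs. If it ran in quasi-polynomial time on a Turing machine, every problem in PSPACE would have a randomized quasi-polynomial algorithm.

## 5 Proof of Theorem 3.1

We first outline the proof. Subsection 5.1 shows that service has diminishing returns, and that the random factor $V$ limits the cost of shrinking a plan. Subsection 5.2 combines these facts to prove geometric convergence within one frame. Subsections 5.3 and 5.4 construct a comparison rule that has nearly minimal delay and leaves little backlog at the end of a frame. Subsection 5.5 joins the frames and removes the margin $\delta$ at most loads.

### 5.1 Preliminary Lemmas on the Frame Cost

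Fix $q$ and a path of the environment. The recursion (2.3) is nonexpansive and $Q_j^x(T)\le q_j+T$. Hence
$$|F_j(x)-F_j(x')|\le\frac{B_j}{T}\sum_t|x_j(t)-x_j'(t)|. \tag{5.1}$$
In particular, $F(0)-F(x)\le B$ for $x\in[0,1]^{JT}$. Averaging over $V$ gives the smoothed cost
$$\Phi(x)=\int_0^1F(vx)\,mv^{m-1}\,dv.$$

**Lemma 5.1.** *Each of the functions $f=F_j,F,\Phi$ is convex and nonincreasing, and satisfies*
$$f(x)-f(x+h)\ge f(x')-f(x'+h)\qquad\text{for }0\le x\le x',\ h\ge0. \tag{5.2}$$

*Proof.* This is the classical directional convexity of the recursion (2.3). The three properties hold for nonincreasing affine functions. They are preserved by sums, by mixtures and by nonnegative scaling of the argument.

They are also preserved by composition with a nondecreasing convex function $\psi$. Only (5.2) needs checking. Let $f_1,f_2,f_3,f_4$ be the values of $f$ at $x,\ x+h,\ x',\ x'+h$. Then $f_2\ge f_4$, $f_3\ge f_4$ and $f_1\ge f_2+f_3-f_4$. Therefore
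$$\psi(f_1)\ge\psi(f_2+f_3-f_4)\ge\psi(f_2)+\psi(f_3)-\psi(f_4).$$
Apply this inductively to (2.3) with $\psi(u)=u^+$, and to the terminal cost with $\psi(u)=(u^+)^2$. $\Box$

**Lemma 5.2.** *Let $\epsilon\in(0,1/2)$, $\beta=1+\epsilon/2$ and $m\theta=\epsilon/28$. For all plans $c$ and $z$,*
$$\Phi(c)-\Phi(c+\theta z)\ \ge\ (1+\beta\theta)\,\Phi((1-\theta)c)-\Phi(c)-\beta\theta\,\Phi(z/\beta). \tag{5.3}$$

*Proof.* Put $f(s)=F(sc)$, $\varphi(s)=\Phi(sc)$ and $I(s)=-\int_0^su^mf'(u)\,du$. The function $I$ is nonnegative and nondecreasing. Integration by parts gives $\varphi(s)=f(s)+s^{-m}I(s)$, so $\varphi'(s)=-ms^{-m-1}I(s)$.

Write $\zeta=m\theta$. Comparing $I(s)$ with $I(1)$ on each side of $s=1$, we obtain
$$\varphi(1-\theta)-\varphi(1)\le I(1)\big((1-\theta)^{-m}-1\big)\le I(1)\frac{\zeta}{1-\zeta},$$
$$\varphi(1)-\varphi\Big(\frac1{1-\beta\theta}\Big)\ge I(1)\big(1-(1-\beta\theta)^m\big)\ge I(1)\frac{\beta\zeta}{1+\beta\zeta}.$$
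Since $\beta\theta\le\beta\zeta\le2\zeta$,
$$\frac{\beta(1-\beta\theta)(1-\zeta)}{(1+\beta\theta)(1+\beta\zeta)}\ge\beta(1-7\zeta)=\Big(1+\frac\epsilon2\Big)\Big(1-\frac\epsilon4\Big)\ge1.$$
It follows that
$$(1-\beta\theta)\Big[\varphi(1)-\varphi\Big(\frac1{1-\beta\theta}\Big)\Big]\ge(1+\beta\theta)\big[\varphi(1-\theta)-\varphi(1)\big]. \tag{5.4}$$
By convexity,
$$\Phi(c+\theta z)\le(1-\beta\theta)\,\varphi\Big(\frac1{1-\beta\theta}\Big)+\beta\theta\,\Phi(z/\beta).$$
Subtracting this from $\Phi(c)=\varphi(1)$ and using (5.4) gives (5.3). $\Box$

### 5.2 A Key Lemma on a Single Frame

For $\epsilon,\eta\in(0,1/2)$, choose
$$m=\Big\lceil\frac2\epsilon\ln\frac3\eta\Big\rceil,\quad \theta=\frac{\epsilon}{28m},\quad k=\Big\lceil\frac2\theta\ln\frac3\eta\Big\rceil,\quad N_1=\Big\lceil\frac{15T}{\theta\eta}\Big\rceil,\quad N=N_1^3. \tag{5.5}$$
Write $E_i$ for expectation when the frame starts from $\alpha(0)=i$.

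**Lemma 5.3.** *Fix $q$ and $i$. Let $y(t)\in(1-\epsilon)\mathcal R(\alpha(t))$ be a function of $\alpha(0),\dots,\alpha(t)$ for each $t\le T$. Then*
$$E_iF(c^k)\le E_iF(y)+\eta B.$$

*Proof.* Put $z=y/(1-\epsilon)$, so that $z(t)\in\mathcal R(\alpha(t))$. Let $z^t$ be the plan equal to $z$ up to slot $t$ and to zero afterwards. Fix a level $l$. Let $x^t$ be the plan equal to $c^l$ up to slot $t$ and to $(1-\theta)c^{l-1}$ afterwards. Thus $x^0=(1-\theta)c^{l-1}$ and $x^T=c^l$.

**Step One: one slot.** Let $\mathcal H$ be generated by the environment and the outputs of levels $1,\dots,l-1$ up to slot $t$, together with the outputs of level $l$ up to slot $t-1$. The lower levels never use level $l$. Given $\mathcal H$, the true continuation and the $N$ simulated continuations are therefore independent and identically distributed. Hence the functions $u_j(v)=E_i[U_j(v)\mid\mathcal H]$ satisfy, for every $v\in[0,1]^J$,
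$$\sum_ju_j(v_j)=E_i\Big[\Phi(x^{t-1})-\Phi\Big(x^{t-1}+\theta\sum_jv_je_{jt}\Big)\Bigm|\mathcal H\Big]. \tag{5.6}$$

On $[0,1]$, each summand (2.8) is continuous and nondecreasing, vanishes at $0$, and is at most $B_j$. Choose $N_1$ points in $[0,1]$, the last equal to $1$, that divide the increase of $u_j$ into steps of at most $B_j/N_1$. By monotonicity, $\sup|U_j-u_j|$ exceeds its maximum over these points by at most $B_j/N_1$. That maximum has conditional mean at most $(N_1B_j^2/N)^{1/2}=B_j/N_1$. Thus
$$E_i\sup_{[0,1]}|U_j-u_j|\le2B_j/N_1.$$
Allowing for the tolerance in (2.9), we get
$$E_i\sum_ju_j(y^l_j(t))\ge E_i\sum_ju_j(z_j(t))-5B/N_1.$$

The vector $z(t)$ is $\mathcal H$-measurable, and $y^l(t)$ is conditionally independent of the true continuation. Both may therefore be substituted into (5.6) under the expectation. This gives
$$\begin{aligned}E_i\big[\Phi(x^{t-1})-\Phi(x^t)\big]&\ge E_i\big[\Phi(x^{t-1})-\Phi(x^{t-1}+\theta(z^t-z^{t-1}))\big]-5B/N_1\\&\ge E_i\big[\Phi(c^l+\theta z^{t-1})-\Phi(c^l+\theta z^t)\big]-5B/N_1.\end{aligned}\tag{5.7}$$
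The second inequality is (5.2), applied on each path with $x^{t-1}\le c^l+\theta z^{t-1}$.

**Step Two: one level.** Put $\Psi_l=E_i\Phi((1-\theta)c^l)$ and $\Psi^*=E_i\Phi(z/\beta)$, with $\beta=1+\epsilon/2$. Summing (5.7) over $t$ gives
$$\Psi_{l-1}-E_i\Phi(c^l)\ge E_i\big[\Phi(c^l)-\Phi(c^l+\theta z)\big]-\theta\eta B/3.$$
Apply Lemma 5.2 to the right side. The terms $E_i\Phi(c^l)$ cancel, leaving
$$(1+\beta\theta)(\Psi_l-\Psi^*)\le\Psi_{l-1}-\Psi^*+\theta\eta B/3. \tag{5.8}$$

**Step Three: all levels.** We have $\Psi_0-\Psi^*\le B$ and $(1+\beta\theta)^{-k}\le e^{-k\theta/2}\le\eta/3$. Iterating (5.8) gives $\Psi_k\le\Psi^*+2\eta B/3$. Since $F$ is nonincreasing, $E_iF(c^k)\le\Psi_k$.

It remains to bound $\Psi^*$. If $V\ge1-\epsilon/2$, then $V\ge\beta(1-\epsilon)$, and so $Vz/\beta\ge y$. The contrary event has probability $(1-\epsilon/2)^m\le\eta/3$, and on it $F(Vz/\beta)\le F(0)\le F(y)+B$. Hence $\Psi^*\le E_iF(y)+\eta B/3$. $\Box$

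**Lemma 5.4.** *A frame takes at most $W(2NT)^k$ operations and $W$ storage, where $W$ is a polynomial in $J,T,N,k,m$.*

*Proof.* To solve (2.9), replace $U_j(v)$ by its average over $[v,v+w]$, where $w=1/(2N_1)$. Since $U_j$ is nondecreasing and $B_j$-Lipschitz, the objective increases by an amount between $0$ and $B/(2N_1)$. The new partial derivatives are $(U_j(v+w)-U_j(v))/w$. They are nonnegative and $(B_j/w)$-Lipschitz, so the curvature constant on $[0,1]^J$ is at most $B/w$.

After $s$ linear maximizations, the Frank–Wolfe method gives a feasible point whose error is at most $2/(s+2)$ times the curvature constant [9, Theorem 1]. Thus $8N_1^2$ weighted sum rate maximizations suffice.

Let $W_l$ bound the work of running levels $1,\dots,l$ for at most $T$ slots. Then $W_0=0$ and $W_l\le W_{l-1}+T(NW_{l-1}+W)$ for a suitable polynomial $W$. This gives the bound on work. The recursion has depth $k$, and each call stores polynomially many items. $\Box$

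### 5.3 Estimates under Static Service

By (2.1), there are vectors $\sigma(i)\in\mathcal R(i)$ with $\sum_i\pi_i\sigma(i)=\lambda$. They are used only in the analysis. Define
$$Z_j=\sup_{t\ge0}\Big(\frac t{2n}-\sum_{s=1}^t\sigma_j(\alpha(s))\Big)\ge0.$$

**Lemma 5.5.** *For all $i$, $j$ and $\rho$, we have $E_iZ_j^2\le Cn^6$ and $D^*(\rho)\le41n^4/(1-\rho)$.*

*Proof.* Let $f:\mathcal K\to[-1,1]$ have stationary mean $\bar f$. By (2.2), the function $g=\sum_{t\ge0}(P^tf-\bar f)$ has oscillation at most $4n$. The variables $d(t)=g(\alpha(t))-Pg(\alpha(t-1))$ are martingale differences bounded by $4n$, and
$$f(\alpha(t))-\bar f=d(t)+Pg(\alpha(t-1))-Pg(\alpha(t)).$$
Over any interval, the sums of $f(\alpha(t))-\bar f$ and of $d(t)$ thus differ by at most $4n$.

First take $f=\sigma_j$. Then $Z_j\le4n+\sup_tX_t$, where $X_t=-\sum_{s\le t}d(s)-t/(2n)$. By Hoeffding's lemma, $\exp(X_t/(16n^3))$ is a supermartingale. From any initial state, the probability that $Z_j>4n+x$ is therefore at most $e^{-x/(16n^3)}$. This proves the first claim.

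Next use the policy $c(t)=\sigma(\alpha(t))$. Take $f=\rho a_j-\sigma_j$ and $\mu=(1-\rho)\lambda_j$. The backlog $Q_j(t)$ is the largest sum of $f(\alpha(s))$ over an interval ending at $t$, the empty interval included. Hence $Q_j(t)\le4n+Q'(t)$, where $Q'(0)=0$ and $Q'(t)=(Q'(t-1)+d(t)-\mu)^+$. Moreover,
$$EQ'(t)^2\le EQ'(t-1)^2-2\mu EQ'(t-1)+16n^2+1.$$
Summing over $t$ bounds the long-run average of $EQ_j(t)$ by $10n^3/(1-\rho)$. Since $\|\lambda\|\ge J/n$, we obtain
$$D^*(\rho)\le1+\frac{10n^4}{\rho(1-\rho)}.$$
This proves the second claim for $\rho\ge1/2$. Monotonicity of $D^*$ covers smaller loads. $\Box$

### 5.4 A Comparison Rule with Small Terminal Backlog

The quadratic term in (2.5) is harmless if some nearly optimal rule has terminal second moment $o(T)$. A bound on the mean backlog alone gives only $O(T)$. The next lemma supplies the improvement.

**Lemma 5.6.** *Let $\rho<\rho_1<1$, $\gamma_1\in(0,1]$ and $T\ge n$. Put*
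$$\omega=\rho\|\lambda\|(D^*(\rho_1)-1),\qquad A=(2\omega+12n^2)/\gamma_1.$$
*There is a nonanticipative, nonrandomized rule $y^\circ(t)\in(\rho/\rho_1)\mathcal R(\alpha(t))$ whose backlog $Q^\circ$, at load $\rho$ and from an empty start, satisfies*
$$\sum_i\pi_iE_i\sum_{t=1}^T\|Q^\circ(t)\|\le(1+\gamma_1)T\omega, \tag{5.9}$$
$$E_i\|Q^\circ(T)\|\le A,\qquad E_i\|Q^\circ(T)\|^2\le CA^2T^{2/3}\qquad\text{for every }i. \tag{5.10}$$

*Proof.* Using the regions $(\rho/\rho_1)\mathcal R(i)$, let $y^\circ$ minimize the expectation of
$$Y=\sum_{t=1}^T\|Q(t)\|+\gamma_1T\|Q(T)\|.$$
Such a rule exists by dynamic programming. Let $h_t(q,i)$ be the optimal remaining cost when $Q(t)=q$ and $\alpha(t)=i$, so that $h_T(q,i)=\gamma_1T\|q\|$. Using the same rates from two initial backlogs shows that $h_t$ is nondecreasing and $2T$-Lipschitz in $q$.

Take any policy $G$ at load $\rho_1$, and multiply its arrivals and rates by $\rho/\rho_1$. For every $s$, the resulting backlog satisfies
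$$E\Big[\sum_{t=1}^T\|Q(s+t)\|+\gamma_1T\|Q(s+T)\|\Big]\ge Eh_0(Q(s),\alpha(s))\ge\sum_i\pi_ih_0(0,i).$$
Averaging over $s$ and taking the infimum over $G$ gives
$$\sum_i\pi_ih_0(0,i)\le(1+\gamma_1)T\omega. \tag{5.11}$$
This proves (5.9).

Next let $o_t=\sup_{q,i,i'}|h_t(q,i)-h_t(q,i')|$. During $n$ slots, the backlog moves by at most $n^2$ in norm. If $t+n\le T$, it follows that $h_t(q,i)$ is within $n^3+2Tn^2\le3n^2T$ of
$$n\|q\|+\sum_{i'}P^n(i,i')h_{t+n}(q,i').$$
By (2.2), $o_t\le6n^2T+o_{t+n}/2$. If $t+n>T$, then $h_t(q,i)$ is within $3n^2T$ of $(T-t+\gamma_1T)\|q\|$, so $o_t\le6n^2T$. Backward induction gives $o_t\le12n^2T$ for all $t$.

Together with (5.11), this yields $E_iY=h_0(0,i)\le\gamma_1TA$. Since $X=\|Q^\circ(T)\|$ is at most $Y/(\gamma_1T)$, the first bound in (5.10) follows.

The Doob martingale of $Y$ is $\sum_{s\le t}\|Q^\circ(s)\|+h_t(Q^\circ(t),\alpha(t))$. Given the past, its next value ranges over an interval of length at most $2n(1+2T)+o_t\le15n^2T$. The Azuma–Hoeffding inequality [8] gives $E_i(Y-E_iY)^4\le Cn^8T^6$. Hence $E_iX^4\le CA^4T^2$. By Hölder's inequality,
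$$E_iX^2\le(E_iX)^{2/3}(E_iX^4)^{1/3}\le CA^2T^{2/3}.\qquad\Box$$

### 5.5 Completion of the Proof

**Part A.** Put
$$\gamma_1=\gamma/3,\quad \rho_1=\rho+\delta/2,\quad \epsilon=\delta/4,\quad \kappa=n/\epsilon,\quad \eta=T^{-2}.$$
Choose the remaining parameters by (5.5). The frame length $T\ge n$ is fixed below. By Lemma 5.5, the constants $\omega$ and $A$ of Lemma 5.6 are at most $M^C$.

Consider a frame that starts from $(q,i)$. We compare the policy with the rule
$$y(t)=y^\circ(t)+\epsilon\sigma(\alpha(t)).$$
Since $\rho/\rho_1\le1-2\epsilon$, we have $y(t)\in(1-\epsilon)\mathcal R(\alpha(t))$. Let the first summand serve the new arrivals and the second serve the initial backlog. With $u_j=q_j+Z_j$, subadditivity of the positive part gives
$$Q_j^y(t)\le Q_j^\circ(t)+r_j(t),\qquad r_j(t)=\Big(u_j-\frac t{2\kappa}\Big)^+.$$
Comparison with an integral gives $\sum_{t=1}^Tr_j(t)\le\kappa(u_j^2-r_j(T)^2)$. Since $r_j(T)\le u_j$, we conclude that
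$$F(y)\le\sum_{t=1}^T\|Q^\circ(t)\|+\kappa\sum_j\big(q_j+Z_j+Q_j^\circ(T)\big)^2.$$
Also $\eta B\le M^C(1+\|q\|)$. Lemmas 5.3, 5.5 and 5.6 now give, for an absolute constant $C_1$,
$$E_iF(c^k)\le E_i\sum_{t=1}^T\|Q^\circ(t)\|+\kappa\sum_jq_j^2+M^{C_1}\big(\|q\|+T^{2/3}\big). \tag{5.12}$$

Let $S=\sum_{t=1}^T\|Q(t)\|$ be the actual holding cost of the frame. We have $\|q\|\le\|Q(t)\|+nt$, and so $\|q\|\le S/T_0+nT_0$ for every integer $1\le T_0\le T$. Take $T_0=\lceil M^{C_1}/\gamma_1\rceil$, and require $T\ge T_0$.

Now average (5.12) over the initial condition of the frame. Its environment state has law $\pi$, so (5.9) applies. For an absolute constant $C_2$, we obtain
$$(1-\gamma_1)ES+\kappa E\sum_jQ_j(T)^2\le\kappa E\sum_jq_j^2+(1+\gamma_1)T\omega+M^{C_2}T^{2/3}.$$
Take $T=\lceil M^{C_3}\rceil$, where the absolute constant $C_3$ is so large that $T\ge\max(n,T_0)$ and
$$M^{C_2}T^{-1/3}\le\gamma_1\rho/n\le\gamma_1\rho\|\lambda\|.$$
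When we sum over frames, the quadratic terms telescope from $Q(0)=0$. For every positive multiple $t$ of $T$, it follows that
$$D_t(G,\rho)\le1+\frac{(1+\gamma_1)(D^*(\rho_1)-1)+\gamma_1}{1-\gamma_1}\le\frac{1+\gamma_1}{1-\gamma_1}D^*(\rho_1)\le(1+\gamma)D^*(\rho+\delta).$$
Backlogs are nonnegative, so the bound passes to the upper limit over all $t$.

Finally, (5.5) gives $k=O(\delta^{-2}\log^2M)$ and $N\le M^C$. Lemma 5.4 then gives the stated work and storage.

**Part B.** Put $\Lambda=\ln(328n^4/\xi)$ and $\delta=\gamma\xi/(8\Lambda)\le\xi/8$. The function $f=\ln D^*$ is nondecreasing. By Lemma 5.5, it takes values in $[0,\Lambda]$ on $(0,1-\xi/8]$. Therefore
$$\int_{\xi/4}^{1-\xi/4}\big(f(\rho+\delta)-f(\rho)\big)\,d\rho\le\delta\Lambda=\frac{\gamma\xi}8.$$
The integrand is nonnegative, so it exceeds $\gamma/4$ on a set of measure at most $\xi/2$. Let $\mathcal E$ be the union of this set with $(0,\xi/4)$ and $(1-\xi/4,1)$.

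For $\rho\notin\mathcal E$, apply Part A with $\gamma/3$ in place of $\gamma$. The delay is at most
$$(1+\gamma/3)e^{\gamma/4}D^*(\rho)\le(1+\gamma)D^*(\rho).$$
Both $\Lambda$ and $\log M$ are $O(\log(n/(\gamma\xi)))$, which gives (3.3). $\Box$

## 6 Proofs of Theorems 3.2 and 4.1

Both proofs use an environment in which a short task is followed by a long outage. Any data left over from the task must wait through the outage. In the first proof, completing the task requires a secret that is spread over many states. In the second, it requires winning an interactive proof.

### 6.1 Cyclic Environments

A *cycle* consists of $\ell$ active slots followed by a rest state. The rest state has no arrivals or service, and is left with probability $1/(2\ell)$ per slot. Random symbols drawn in different cycles are independent. The mean cycle length is $3\ell$. From any state, the chain is at rest after $\ell$ steps with probability at least $(1-1/(2\ell))^\ell\ge1/2$. The mixing condition in (2.2) therefore holds for $n\ge\ell$.

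Each construction includes a *reference user*. It has one slot of its own per cycle, in which its entry of $a$ equals its maximal rate. It has no other arrivals or service. Each construction also includes clearing slots that can carry all the other users' traffic at load one. These two features ensure (2.1).

Let $A_0=3\ell\|\lambda\|$ be the expected total of $\|a\|$ over a cycle. If a policy empties the queues in each cycle, with expected holding cost at most $Y$ per cycle, then
$$D^*(\rho)\le1+\frac{Y}{\rho A_0}. \tag{6.1}$$
Conversely, fix a policy $G$ and $t\ge2\ell$. Let $Y_s$ be the expected holding cost in the active slots of a cycle, given that it starts in slot $s$. Let $\bar Y$ be the average of $Y_1,\dots,Y_{t-\ell}$. A cycle starts in any given slot with probability $1/(3\ell)$, so
$$D_t(G,\rho)\ge\frac{\bar Y}{2\rho A_0}. \tag{6.2}$$
When bounding $Y_s$ from below, we may keep the rates and discard all earlier backlog, because (2.3) is monotone.

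### 6.2 Proof of Theorem 3.2

**Step One: the hidden labels.** Let $\mathbb F$ be the field with $p$ elements, and put $d=\lfloor(p-1)/(8L)\rfloor$. Consider the tree of words of length at most $L$ over $\mathbb F\setminus\{0\}$. A labeling $b$ of the words by elements of $\mathbb F$ is *valid* if each word $v$ of length less than $L$ has a polynomial $f_v$ of degree at most $d$ with
$$f_v(0)=b(v),\qquad f_v(r)=b(vr)\quad\text{for }r\ne0.$$
The valid labelings form a vector space, and the family has one system for each of them. This is Shamir's secret sharing scheme [17], iterated $L$ times.

We need the following fact. *For any set of fewer than $(d+1)^L$ leaves, some valid labeling equals $1$ at the root and vanishes on the set.*

We prove it by induction on the height, the case of height zero being trivial. At most $d$ children of the root have $(d+1)^{L-1}$ or more of the given leaves below them. Choose a polynomial of degree at most $d$ that equals $1$ at $0$ and vanishes at those children. Label their subtrees by zero. In each other subtree, use the appropriate multiple of the labeling given by the induction hypothesis.

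**Step Two: the systems.** Besides the reference user, the users are the tuples $(l,r,u,\iota)$. Here $1\le l\le L$, $r\in\mathbb F\setminus\{0\}$, $\iota\in\{0,1\}$, and $u$ is one of the $p$ additive maps from $\mathbb F$ to the two-element field. Thus $J\le2Lp^2$.

For $0\le h\le8L$, put
$$\rho_h=\frac12+\frac h{32L},\qquad H_h=2Lp^2(100L)^h.$$
The active part of a cycle consists of episodes $h=1,\dots,8L$, followed by the reference slot. Episode $h$ has $L+1$ steps of one slot each, then $H_h$ outage slots with region $\{0\}$, and then one clearing slot. In the clearing slot, all non-reference users can be served simultaneously at rate one.

In each episode, independent uniform symbols $r_1,\dots,r_L\in\mathbb F\setminus\{0\}$ are drawn, with $r_l$ revealed on entering step $l+1$. The state in step $l$ is $(h,l,r_1,\dots,r_{l-1})$. In step $l\le L$, every user with first coordinate $l$ has $a=1$. These users have no other arrivals.

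For a polynomial $g$ of degree at most $d$, let $s_g$ be the indicator vector of the following users in step $l$:

- if $l\le L$, the users $(l,r,u,u(g(r)))$ for all $r$ and $u$;
- if $l\ge2$, the users $(l-1,r_{l-1},u,1-u(g(0)))$ for all $u$.

Let $s'$ be the indicator vector of the users $(l-1,r,u,\iota)$ with $r\ne r_{l-1}$, with $s'=0$ when $l=1$. The region in step $l$ consists of the nonnegative vectors dominated by
$$s'+\rho_h\sum_g\nu(g)s_g \tag{6.3}$$
for some probability vector $\nu$. In step $L+1$, only the constant polynomial $g=b(r_1\cdots r_L)$ is allowed. This is the only place where the labeling enters, so inspecting a state reveals at most one leaf label.

We have $\ell\le3Lp^3$, and each user has total $a$ at least one per cycle. Hence $n=p^4\ge3\ell$ is a valid size.

**Step Three: the optimal delay.** Let $\rho^+=\rho_h$, and consider load $\rho_h$. A policy that knows $b$ uses $g=f_{r_1\cdots r_{l-1}}$ in step $l\le L$, and the allowed constant in step $L+1$. Put $b_l=b(r_1\cdots r_l)$, with $b_0$ the root label. This policy serves $(l,r_l,u,u(b_l))$ in step $l$. It serves every other user with first coordinate $l$ in step $l+1$.

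In episodes $h'\ge h$, it therefore leaves nothing for the outage. In episodes $h'<h$, only the $2Lp$ users $(l,r_l,u,\iota)$ can have data left. The holding cost per cycle, divided by $\rho_h$, is at most
$$8L(L+1)J+2Lp\sum_{1\le h'<h}H_{h'}\le16L^2H_0+4LpH_{h-1}.$$
Also $A_0\le8LH_0$ and $p\ge24L$. By (6.1),
$$D^*(\rho^+)\le\frac{5LpH_{h-1}}{A_0}. \tag{6.4}$$

**Step Four: the backlog of an arbitrary policy.** Fix $b$, and consider episode $h$ at load $\rho$, in a cycle that starts in slot $s$. Put $w=\rho_h/\rho$, so that $1\le w\le1+1/(16L)$. Let $\nu_l$ be a probability vector for which (6.3) dominates the rates used in step $l$. For $l\le L$, select it by a fixed rule from the state and those rates. Define
$$\mu_l=\nu_l\{g:g(r_l)=b_l\},\qquad \mu'_l=\nu_{l+1}\{g:g(0)=b_l\}.$$
Thus $\mu'_L=1$.

A polynomial with $g(0)\ne b_{l-1}$ agrees with $f_{r_1\cdots r_{l-1}}$ at no more than $d$ points. The symbol $r_l$ is drawn after $\nu_l$ is chosen. Hence
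$$E\mu_l\le E\mu'_{l-1}+\frac1{8L}. \tag{6.5}$$

Two distinct field elements have the same image under exactly half of the maps $u$. So the $p$ users $(l,r_l,u,u(b_l))$ receive total service at most $\rho_hp(1+\mu_l)/2$ in step $l$, and at most $\rho_hp(1-\mu'_l)/2$ in step $l+1$. They receive no other service before the outage. Their backlog during the outage is therefore at least
$$\rho p\Big(1-w+\frac w2(\mu'_l-\mu_l)\Big).$$
Sum over $l$ and use (6.5). The expected backlog during the outage is at least
$$\rho p\Big(\frac w2\Big(\frac78-E\mu'_0\Big)-\frac1{16}\Big). \tag{6.6}$$

**Step Five: the root label cannot be learned.** Choose $b$ uniformly from the valid labelings. Condition on all other randomness, including the path of the environment, which is independent of $b$. Since $d+1\ge p/(9L)$, the run of the algorithm over $t$ slots reads fewer than $(d+1)^L$ leaves.

By Step One, some valid labeling $e$ vanishes on these leaves and equals $1$ at the root. The set of labelings that produce this same run is invariant under adding multiples of $e$. Given the run, $b_0$ is therefore uniform on $\mathbb F$.

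It follows that, for every $s\le t-\ell$, the average of $E\mu'_0$ over the family is $1/p$. By Markov's inequality, the average of $E\mu'_0$ over $s$ is at most $1/8$ on all but a fraction $8/p$ of the family. On these systems, (6.6) gives $\bar Y\ge\rho pH_h/4$. By (6.2) and (6.4),
$$D_t(G,\rho)\ge\frac{pH_h}{8A_0}=\frac{12.5\,LpH_{h-1}}{A_0}>2D^*(\rho^+).\qquad\Box$$

### 6.3 Proof of Theorem 4.1

**Step One: a path game.** A *path game* has a directed graph with layers $\mathcal V_0=\{v_0\},\mathcal V_1,\dots,\mathcal V_L$ and edges between consecutive layers. Independent fair bits are revealed at specified points between layers. Each node is either always open, or open exactly when a specified bit, revealed before its layer, has a specified value. Nodes in $\mathcal V_0$ and $\mathcal V_L$ are always open. A player moves a token from $v_0$ along edges through open nodes, and sees the bits revealed before each layer when entering it. The player wins on reaching $\mathcal V_L$.

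We construct in polynomial time, from a quantified Boolean formula, a path game with the following property. If the formula is true, the player can always win. If it is false, no strategy wins with probability greater than $1/2$. The game implements the protocol of [18, 19], which we recall.

We may assume that the quantifier-free part is a conjunction of clauses of at most three literals, and that each variable occurs at most three times. The second condition is arranged by introducing innermost existential copies of each variable, tied to it by a cycle of implications. The product $\phi$ of the clause polynomials then has degree at most three in each variable.

For a variable $x$, consider the operators
$$f\mapsto f|_{0}\,f|_{1},\qquad f\mapsto1-(1-f|_{0})(1-f|_{1}),\qquad f\mapsto(1-x)f|_{0}+xf|_{1},$$
where the subscripts denote substitution for $x$. They represent $\forall$, $\exists$ and linearization. Starting from $\phi$, apply the quantifiers from the inside out, linearizing all variables before each one. This gives polynomials $f_R=\phi,f_{R-1},\dots,f_0$, all of degree at most three in each variable. The constant $f_0$ is the truth value of the formula. Work in a field of characteristic two with between $6R$ and $12R$ elements.

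The protocol starts at the point $0$ with the claim $b_0=1$. In round $l$, let $x$ be the variable of the operator that takes $f_l$ to $f_{l-1}$. The player names a polynomial $g(x)$ of degree at most three. That operator, applied to $g$ and evaluated at the current point, must give $b_{l-1}$. A uniform field element $r_l$ is then revealed, the coordinate $x$ is set to $r_l$, and the claim becomes $b_l=g(r_l)$. The player wins if $b_R$ equals the value of $\phi$ at the final point.

For a true formula, the player wins by naming the restriction of $f_l$ to $x$ in each round. If a claim is false, any admissible $g$ differs from that restriction. The next claim is then false except with probability at most $3/(6R)$. For a false formula, the winning probability is thus at most $1/2$.

To obtain a path game, note that each coordinate of the current point is either $0$ or a specified earlier $r_l$. The token reads such an element by descending a binary tree whose nodes test its bits. It evaluates $\phi$ one clause at a time. A node records the position in the protocol and a bounded number of field elements: the claim, the coefficients of $g$, up to three elements being read, and a partial product. A failed check leads to a node with no successor. The graph has polynomial size.

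**Step Two: the downlink.** Let the ON users share total rate $\rho$. We measure data in units of $\rho$, so that a slot serves one unit and an entry $a=1$ brings one unit.

Create a user $v$ for each node $v\notin\mathcal V_L$, and a further user $v'$ if the node tests a bit. The cycle is as follows.

1. In the first slot, one unit arrives for the user of each always-open node outside $\mathcal V_L$. All users are OFF.
2. Each node $v\ne v_0$ has one slot, and these slots are ordered by layer. The ON users are $v$ and $v'$, where they exist, and the users $u$ of the predecessors $u$ of $v$.
3. Each bit has one slot, at the point where it is revealed, in which all users are OFF. For every node $v$ that tests this bit, one unit arrives for $v$ if the node is open, and for $v'$ otherwise.
4. After the last layer come $H$ outage slots, then $\lceil J/\rho\rceil$ clearing slots with all non-reference users ON, and then the reference slot.

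The state is the position in the cycle, together with the bit being revealed, if any. There are at most $2\ell+1$ states, and $n=\lceil6\ell/\rho\rceil$ is a valid size.

If the formula is true, follow a winning path $v_0,\dots,v_L$. In the slot of $v_l$, serve user $v_{l-1}$. In the slot of any other node, serve that node's own unit, if it has one. Nothing is left at the outage.

**Step Three: fractional service does not help.** Suppose the formula is false, and fix any policy. For $v\in\mathcal V_l$, let $\psi_v$ be the least conditional probability of losing from $v$, given the bits revealed before layer $l$. Set $\psi_v=1$ if $v$ is closed. Then $\psi_v=0$ on $\mathcal V_L$ and $\psi_{v_0}\ge1/2$. For an open node $u\notin\mathcal V_L$, the value $\psi_u$ is the conditional mean of $\min_v\psi_v$ over the successors of $u$, an empty minimum being $1$.

Let $x_{uv}$ be the amount removed from user $u$ in the slot of its successor $v$. It is zero if $u$ is closed. Let $q_v$ be the total backlog of $v$ and $v'$ just after the slot of $v$, with $q_{v_0}=1$ and $q_v=0$ on $\mathcal V_L$. A node $v$ in an intermediate layer has one unit of its own and a slot of capacity one. Hence $q_v\ge\sum_ux_{uv}$.

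The users of layer $l<L$ carry
$$X_l=\sum_{u\in\mathcal V_l}\Big(q_u-\sum_vx_{uv}\Big)$$
into the outage, and each summand is nonnegative. Therefore
$$X_l+\sum_{v\in\mathcal V_{l+1}}\psi_vq_v\ \ge\ \sum_{u\in\mathcal V_l\ \text{closed}}q_u+\sum_{u\in\mathcal V_l\ \text{open}}q_u\min_{v:\,u\to v}\psi_v.$$
The variables $q_u$ are determined before any further bits are revealed. Taking expectations gives
$$EX_l+E\sum_{v\in\mathcal V_{l+1}}\psi_vq_v\ge E\sum_{u\in\mathcal V_l}\psi_uq_u.$$
Summing over $l$ shows that the expected backlog during the outage is at least $\psi_{v_0}\ge1/2$ unit.

**Step Four: the gap.** Let $N_0$ be a polynomial in the length of the formula that bounds both $J$ and the number of active slots outside the outage. Then $1\le A_0\le N_0$. If the formula is true, (6.1) gives $D^*(\rho)\le1+N_0^2$. If it is false, (6.2) gives $D_t(G,\rho)\ge H/(4N_0)$ for every $G$ and all $t\ge n$.

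Take $H=N_0^{\lceil3/c\rceil}$. Then $n=\Theta(H)$, since $\rho$ is fixed. For all sufficiently large $N_0$, the first bound is at most $n^c$ and the second is at least $n^{1-c}$. The construction takes polynomial time, and deciding the truth of a quantified Boolean formula is PSPACE-complete. $\Box$

## References

[1] S. Cetin, Y. Chen and D. A. Goldberg. Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.

[2] Y. Chen and D. A. Goldberg. Beating the curse of dimensionality in options pricing and optimal stopping. Preprint, 2018.

[3] Y. Cui, V. K. N. Lau, R. Wang, H. Huang and S. Zhang. A survey on delay-aware resource control for wireless systems. *IEEE Trans. Inform. Theory* 58, 2012.

[4] W. Dai. Optimal rate scheduling via utility-maximization for $J$-user MIMO Markov fading wireless channels with cooperation. *Oper. Res.* 61, 2013. arXiv:1106.4386.

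[5] Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM J. Comput.* 43, 2014.

[6] M. L. Fisher, G. L. Nemhauser and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Math. Programming Study* 8, 1978.

[7] A. Goldsmith, S. A. Jafar, N. Jindal and S. Vishwanath. Capacity limits of MIMO channels. *IEEE J. Select. Areas Commun.* 21, 2003.

[8] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.

[9] M. Jaggi. Revisiting Frank–Wolfe: projection-free sparse convex optimization. *Proc. ICML*, 2013.

[10] B. Kalyanasundaram and K. Pruhs. Speed is as powerful as clairvoyance. *J. ACM* 47, 2000.

[11] M. Kapralov. Better bounds for matchings in the streaming model. *Proc. SODA*, 2013.

[12] M. Kearns, Y. Mansour and A. Y. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. *Machine Learning* 49, 2002.

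[13] M. J. Neely. Delay analysis for max weight opportunistic scheduling in wireless systems. *IEEE Trans. Automat. Control* 54, 2009.

[14] M. J. Neely and S. Supittayapornpong. Stochastic optimization for Markov modulated networks with application to delay constrained wireless scheduling. arXiv:0905.4757.

[15] C. H. Papadimitriou, T. Pollner, A. Saberi and D. Wajc. Online stochastic max-weight bipartite matching: beyond prophet inequalities. *Proc. EC*, 2021.

[16] C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of optimal queuing network control. *Math. Oper. Res.* 24, 1999.

[17] A. Shamir. How to share a secret. *Commun. ACM* 22, 1979.

[18] A. Shamir. IP = PSPACE. *J. ACM* 39, 1992.

[19] A. Shen. IP = PSPACE: simplified proof. *J. ACM* 39, 1992.

[20] A. L. Stolyar. MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic. *Ann. Appl. Probab.* 14, 2004.

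[21] C. Swamy and D. B. Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. *SIAM J. Comput.* 41, 2012.

[22] L. Tassiulas and A. Ephremides. Dynamic server allocation to parallel queues with randomly varying connectivity. *IEEE Trans. Inform. Theory* 39, 1993.

[23] H. Weingarten, Y. Steinberg and S. Shamai. The capacity region of the Gaussian multiple-input multiple-output broadcast channel. *IEEE Trans. Inform. Theory* 52, 2006.

[24] R. Xie, Z. Scully, R. Righter and I. Grosof. Optimal scheduling in generalized switch in heavy traffic. arXiv:2609.17735.

[25] H.-Q. Ye and D. D. Yao. Heavy-traffic optimality of a stochastic network under utility-maximizing resource allocation. *Oper. Res.* 56, 2008.

[26] E. M. Yeh and A. S. Cohen. Delay optimal rate allocation in multiaccess fading communications. *Proc. Allerton Conference*, 2004.

[27] J. Zhang and P. Jaillet. Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. arXiv:2506.15392.
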